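\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\past}[1]{{\downarrow}#1}

\title{Greedy Normal Forms and Random Shifts\\ For Compiling NISQ Circuits with Near-Optimal Makespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dridi, Alghassi and Tayur proposed to compile quantum circuits by reducing words to normal form in a rewriting system that is computed once per chip. We construct such a system with a guarantee. For every chip we give explicit finite convergent systems $\R_k$ whose normal forms are computable in linear time. For suitable $k$, their makespan is within a factor $\kappa(1+\eps)$ of the optimum, where $\kappa$ is the slowdown caused by running independent pieces of the circuit side by side. The ratio is $1+\eps$ for 1) all circuits on a uniform line, 2) QAOA circuits of connected graphs on any chip, and 3) all circuits on a square grid with cross-talk and enough spare qubits. Neither factor can be dropped. On a two-qubit chip, no finite system is exactly optimal. For every integer $r$ and every $\delta>0$, there is a chip with $\kappa\le r$ on which no finite system has ratio below $r-\delta$.
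\end{abstract}

\tableofcontents

\section{Introduction}

{\it Rewriting systems} offer an attractive division of labor for compiling circuits on Noisy Intermediate Scale Quantum (NISQ) computers. The expensive work is done once, when the rules for a chip are generated, and every circuit is afterwards compiled by substitutions. This program is due to Dridi, Alghassi and Tayur \cite{DAT}. They generate the rules by Knuth-Bendix completion, or by the Buchberger algorithm in a shuffle algebra, and they take the normal form of a word as its fastest implementation. They give no proof that the generation of rules stops and no bound on the running time of the normal form. Both points need care. Completion can run forever even when the only relations are commutations \cite{Otto}, and we will see a two-qubit chip on which no finite system has optimal normal forms.

The quantity to be minimized is the {\it makespan}, under {\it geometric} constraints, {\it cross-talk} constraints and unequal gate durations. The problem is NP-hard \cite{Botea}. Planners and constraint solvers find optimal schedules for small instances \cite{Venturelli,Booth,Richter}. Dynamic programming is also exact, but it runs over the prefixes of the circuit, and a circuit with $\ell$ gates on $n$ qubits can have $\ell^{\Omega(n)}$ of them. Long circuits are therefore optimized slice by slice \cite{Molavi,Arora}, and what has been proved about this is local optimality \cite{Arora}. The best published approximation ratio that we know for whole circuits follows from Yuan and Zhang \cite{YZ}. It is of the order of the routing number of the chip, which is $\Theta(n)$ on a line and $\Theta(\sqrt n)$ on a square grid. Constant ratios are known on some graphs for routing a single permutation \cite{BGS}.

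We write down, for every chip, a rewriting system that needs no completion, and we prove that {\it its normal forms have makespan at most $\kappa(1+\eps)$ times the optimum} (Theorem~\ref{main}). Here $\kappa$ measures how much independent pieces of the circuit slow each other down. Table~\ref{tab} lists the consequences. The optimum is taken over all placements, routings, schedules and permitted commutations. The system is exponentially large, but once it is built, compiling takes time linear in the number of gates. In particular, we obtain a linear-time approximation scheme for minimum makespan on a uniform line with any fixed number of qubits.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Chip & Circuits & Ratio\\
\hline\hline
Uniform line & All & $1+\eps$\\
\hline
Any & Bounded skew, e.g.\ connected QAOA & $1+\eps$\\
\hline
$m\times m$ grid with cross-talk & All on $n$ qubits, if $m\ge Cn^5/\eps$ & $1+\eps$\\
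\hline
Line or ring with cross-talk & All & $O(1)$\\
\hline
\end{tabular}
\caption{Guarantees for the normal forms. Section~\ref{sec:par} gives the precise hypotheses.}
\label{tab}
\end{table}

The tools have a history. Circuits modulo commutation are the traces of Cartier and Foata \cite{CF}, and the makespan is the height of a heap of pieces \cite{GM}. Our normal form is the greedy normal form of a Garside family \cite{DDM}, and such forms are known to give convergent rewriting systems \cite{DG}. Random shifts come from graph partitioning \cite{CKR,MPX}, and our second lower bound uses the blowing-up phenomenon \cite{AGK}. What is new is the choice of the Garside family, which is defined by the optimal makespans of light cones, the use of shifts to merge optimal schedules, and the resulting upper and lower bounds.

\subsection{Illustrative Examples}

The first example shows what finitely many rules cannot see. The second shows where a circuit should be cut.

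\begin{example}\label{ex:two}
A chip has two qubits. The gate $x=cnot_{01}$, the controlled phase gate $z$ and the swap each take one clock cycle. The reversed gate $\bar x=cnot_{10}$ takes two. The word $z^m\bar xz^m$ is optimal, because exchanging the qubits and exchanging them back costs two cycles and saves one. A word with three letters $\bar x$, separated by long runs of $z$, is not optimal, because the same two swaps now save three cycles. A short rule sees only one $\bar x$ at a time. Section~\ref{sec:limits} turns this into a proof that allows arbitrary extra letters.
\end{example}

\begin{example}
Take a line of six qubits with unit durations. On three qubits, $L$ repetitions of a gate on one pair take $L$ cycles. In contrast, $L$ gates that cycle through the three pairs take about $3L/2$ cycles, since a swap is needed after every two gates. Let one triple run the fast pattern and then the slow one, and let the other triple do the opposite. The optimum is about $5L/2$.

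If we cut the circuit after every $j$ layers, every slice contains a slow part. For $L\gg j\gg1$, the optimal makespans of the slices add up to about $3L$, so longer slices do not help. We cut instead after all the gates that {\it could individually be finished} in about $k$ cycles. The fast triple then advances by $k$ gates and the slow one by $2k/3$. The main work is to show that gates which can be finished individually can also be finished together.
\end{example}

Section~2 sets up the monoid of compiled circuits, and Section~3 defines the cuts. Section~4 gives the rewriting system, and Section~5 proves the main theorem. Section~6 bounds $\kappa$ for concrete chips. Section~7 proves the two lower bounds, and Section~8 concludes.

\section{Problem formulation}

Let $X$ be the finite set of {\it hardware gates}. Each has an integer duration between $1$ and $d$. A reflexive and symmetric {\it conflict} relation on $X$ records which gates may not overlap in time, because they share a qubit or because of cross-talk. A word $w\in X^*$ is run by starting each letter as soon as all earlier letters in conflict with it have finished. The total time is the {\it makespan} $\|w\|$. We have $\|ww'\|\le\|w\|+\|w'\|$, and deleting letters does not increase the makespan.

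Let $\Sigma$ be the finite set of {\it logical gates}, with a symmetric and irreflexive {\it independence} relation. A {\it circuit} is a word over $\Sigma$, up to exchanges of adjacent independent letters. Circuits form a monoid $T$. The occurrences of letters in a circuit $t$ are its {\it events}. They carry the partial order generated by $g<g'$ whenever $g$ occurs before $g'$ and their letters are dependent. The prefixes of $t$ are the down-closed sets of events. We identify any set of events with the circuit that remains when the other events are deleted. If $t=usu'$, the order of $s$ is the restriction of the order of $t$.

We fix $\nu$ sets of pairwise dependent letters, called {\it wires}, such that every letter and every dependent pair lies in some wire. The events on a wire form a chain. Hence a set of pairwise incomparable events has at most $\nu$ members.

\begin{definition}[Chip]\label{def:chip}
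A chip consists of the data above, a partition $X=X_0\sqcup X_1$, and a finite group $\Gamma$ of {\it placements} that acts on $\Sigma$ and preserves independence. We require the following.
\begin{itemize}
\item[(a)] Each {\it routing gate} $x\in X_0$ is assigned some $\gamma_x\in\Gamma$, and these generate $\Gamma$.
\item[(b)] Each $x\in X_1$ is assigned some $\sigma_x\in\Sigma$, and these meet every orbit of $\Gamma$.
\item[(c)] Suppose that $x$ and $y$ do not conflict. If both are in $X_0$, then $\gamma_x$ and $\gamma_y$ commute. If $x\in X_0$ and $y\in X_1$, then $\gamma_x(\sigma_y)=\sigma_y$. If both are in $X_1$, then $\sigma_x$ and $\sigma_y$ are independent.
\end{itemize}
\end{definition}

When the current placement is $\gamma$, a gate $x\in X_0$ changes it to $\gamma\gamma_x$, and a gate $x\in X_1$ performs the logical gate $\gamma(\sigma_x)$. Formally, let $M=T\rtimes\Gamma$, with product
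\begin{equation}
(t,\gamma)(t',\gamma')=(t\,\gamma(t'),\,\gamma\gamma').
\end{equation}
Let $\pi:X^*\to M$ be the surjective morphism that sends $x\in X_0$ to $(1,\gamma_x)$ and $x\in X_1$ to $(\sigma_x,1)$. Compiling $(t,\gamma)$ means finding a word in $\pi^{-1}(t,\gamma)$. The least makespan of such a word is $\OPT(t,\gamma)$.

\begin{example}\label{ex:swap}
In the {\it swap model}, the chip is a connected graph with $n$ sites, $X_0$ consists of the swaps on its edges, and $\Gamma=S_n$. A logical gate is a gate type together with one or two logical qubits. Two logical gates are independent exactly when their qubits are disjoint. The wires are the qubits, so $\nu=n$.

One may also declare further pairs independent, such as the phase gates of QAOA. Or one may let $X_0$ consist of Clifford gates and $\Sigma$ of Pauli rotations, so that the compiler is free to resynthesize all Clifford parts. Rotation angles are carried along as labels of events.
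\end{example}

\section{Number of clock cycles and light cones}

The makespan does not define a monomial order. Suppose that $x,x',y$ last $2,3,2$ cycles, and that $y$ conflicts with $x$ but not with $x'$. Then $\|x\|<\|x'\|$, whereas $\|xy\|>\|x'y\|$. We will therefore use the makespan to choose the letters of the rewriting system, and use a different order for its rules.

A word $w$ {\it executes} $t$ if $(1,\gamma)\pi(w)=(t,\gamma')$ for some $\gamma,\gamma'\in\Gamma$. The {\it cost} $c(t)$ is the least makespan of a word that executes $t$. It is the optimum when the initial and final placements are free, and it is invariant under $\Gamma$. We put $D=\max_\gamma\OPT(1,\gamma)$.

\begin{proposition}\label{basic}
The cost has the following properties.
\begin{itemize}
\item[(a)] $c(t)\le\OPT(t,\gamma)\le c(t)+2D$ and $c(tt')\le c(t)+c(t')+D$. A single logical gate costs at most $d$.
\item[(b)] Deleting events does not increase the cost.
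\item[(c)] Let $w$ execute $t$, and let $f(g)$ be the start time of the event $g$. Then $g<g'$ implies $f(g)<f(g')$. The events with $a\le f<b$ cost at most $b-a+d$. For $a\le\|w\|$, the events with $f\ge a$ cost at most $\|w\|-a$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Any change of placement can be made in $D$ cycles, and every logical gate has the form $\gamma(\sigma_x)$.

(b) Delete the corresponding letters from an optimal word. They belong to $X_1$, so the placements are not affected.

(c) By Definition~\ref{def:chip}(c), exchanging two adjacent non-conflicting letters changes neither $\pi(w)$ nor the logical gate that any letter performs, and it never exchanges two dependent events. It does not change the start times either. Conflicting letters start at different times, in the order in which they occur. Such exchanges therefore sort $w$ by start time, with ties broken in any way we like. This shows that $f$ is strictly increasing. Each of the two sets of events is executed by a factor of the sorted word, and shifting the start times gives the two bounds.
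\end{proof}

The {\it light cone} of an event $g$ is the prefix $\past g=\{g':g'\le g\}$. From now on, $k$ is a positive integer.

\begin{definition}[Simple circuits and heads]
A circuit is {\it simple} if $c(\past g)\le k+d$ for all its events $g$. The {\it head} $h(t)$ of a circuit $t$ is the set of its events $g$ with $c(\past g)\le k+d$.
\end{definition}

By Proposition~\ref{basic}, single gates are simple, and simplicity is preserved by $\Gamma$ and by deleting events.

\begin{proposition}\label{head}
There are at most $(|\Sigma|+1)^{\nu(k+d)}$ simple circuits. The head $h(t)$ is the largest simple prefix of $t$, and for all circuits $s$ and $t$,
\begin{equation}\label{hlaw}
h(st)=h(s\,h(t)).
\end{equation}
\end{proposition}

\begin{proof}
A chain of $j$ events ending in $g$ forces $c(\past g)\ge j$. So a simple circuit is a product of at most $k+d$ layers of incomparable events, and each layer has at most one event on each wire. This gives the count.

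The head is down-closed by Proposition~\ref{basic}(b). An event has the same light cone in $t$ as in any prefix that contains it, so the head is the largest simple prefix.

If an event of $t$ lies in $h(st)$, then it lies in $h(t)$, because its light cone in $t$ is obtained from its light cone in $st$ by deleting events. Thus $h(st)$ is contained in the prefix $s\,h(t)$, and (\ref{hlaw}) follows.
\end{proof}

\section{Rewriting systems and the greedy normal form}

The alphabet $Y_k$ has a letter $[s,\gamma]$ for every simple circuit $s$ and every $\gamma\in\Gamma$, except that $[1,1]$ is read as the empty word. The value of this letter is $(s,\gamma)\in M$. Every hardware gate and every logical gate is represented in $Y_k$. To each letter we attach an optimal hardware word $\beta[s,\gamma]$ with the same value, found once by exhaustive search. We extend $\beta$ to a morphism $Y_k^*\to X^*$.

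\begin{definition}
Given two letters, write $(s,\gamma)(s',\gamma')=(t,\delta)$ and $t=h(t)\,t'$. The system $\R_k$ contains the rule
\begin{equation}\label{rule}
[s,\gamma]\,[s',\gamma']\;\rightarrow\;
\begin{cases}
[t,\delta] & \text{if $t$ is simple,}\\
[h(t),1]\,[t',\delta] & \text{otherwise,}
\end{cases}
\end{equation}
unless its two sides are the same word.
\end{definition}

Since $s$ is a simple prefix of $t$, it is a prefix of $h(t)$. Hence $t'$ is a suffix of $\gamma(s')$ and is simple, so the rule is well defined.

The {\it blocks} of a nonempty circuit $t$ are the factors of $t=s_1\cdots s_p$ obtained by removing heads repeatedly. That is, $s_i=h(s_i\cdots s_p)\neq1$ for all $i$.

\begin{proposition}\label{conv}
The system $\R_k$ is finite, noetherian and confluent, and it presents $M$. The normal form of $(1,\gamma)$ is $[1,\gamma]$. For $t\ne1$ with blocks $s_1,\dots,s_p$,
\begin{equation}\label{nf}
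\NF(t,\gamma)=[s_1,1]\cdots[s_{p-1},1]\,[s_p,\gamma].
\end{equation}
\end{proposition}

\begin{proof}
Order the letters so that a letter with more events is smaller and, for equal numbers of events, a letter with $\gamma=1$ is smaller than one with $\gamma\ne1$. Break the remaining ties arbitrarily. Order words by length and then lexicographically. This is a monomial order.

The first case of (\ref{rule}) shortens the word. In the second case, $[h(t),1]$ is smaller than $[s,\gamma]$ unless $h(t)=s$ and $\gamma=1$, and then the two sides are the same word. So $\R_k$ is noetherian.

The rules preserve values. It remains to show that an irreducible word is determined by its value $(t,\gamma)$. If it has at most one letter, then $t$ is simple and the word is $[t,\gamma]$. If it has $p\ge2$ letters, irreducibility says that it has the shape (\ref{nf}), with all $s_i\ne1$ and $h(s_is_{i+1})=s_i$. Downward induction with (\ref{hlaw}) gives
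\[
h(s_is_{i+1}\cdots s_p)=h\bigl(s_i\,h(s_{i+1}\cdots s_p)\bigr)=h(s_is_{i+1})=s_i .
\]
So the $s_i$ are the blocks of $t$, and $t$ is not simple.
\end{proof}

In the language of \cite{DAT}, the rules form a quadratic Gr\"obner basis for the kernel of $\mathbb Q\langle Y_k\rangle\to\mathbb Q[M]$. Knuth-Bendix completion has nothing to add to them.

For a fixed chip and a fixed $k$, the normal form of a circuit is computed in linear time. Keep one queue of events for each letter of $\Sigma$. The minimal remaining events are among the fronts of the queues, and they are recognized by comparing positions. Add such an event to the current block whenever the block stays simple, which is a table lookup. When none can be added, the block is the head of what remained, and the next block begins.

The next statement says that the blocks keep pace with an optimal schedule.

\begin{proposition}\label{pace}
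If $t$ has blocks $s_1,\dots,s_p$, then $c(s_p)\le c(t)-(p-1)k$.
\end{proposition}

\begin{proof}
Let $f$ be the start times in a word that executes $t$ in $c(t)$ cycles. We show by induction on $i$ that every event with $f<ik$ lies in $s_1\cdots s_i$. The case $i=0$ is empty. Let $f(g)<ik$, with $g$ outside $s_1\cdots s_{i-1}$. By induction, the light cone of $g$ in $s_i\cdots s_p$ consists of events with $(i-1)k\le f<ik$. It costs at most $k+d$ by Proposition~\ref{basic}, so $g\in s_i$.

Thus all events of the nonempty block $s_p$ have $f\ge(p-1)k$, and Proposition~\ref{basic} gives the bound.
\end{proof}

\section{Random shifts: Merging optimal schedules}

We now bound the cost of a block. Each of its light cones has a fast schedule. But the cones overlap, and their schedules may disagree everywhere about placement and timing. We show that the only real obstacle is running unrelated events at the same time.

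\begin{definition}
Let $\kappa\ge1$ and $B\ge0$. A circuit is {\it $(\kappa,B)$-separable} on a chip if
\begin{equation}
c(A_1\cup\dots\cup A_r)\le\kappa\max_jc(A_j)+B
\end{equation}
for all disjoint sets of events $A_1,\dots,A_r$ that are {\it mutually incomparable}, meaning that events in different sets are incomparable.
\end{definition}

The blocks of a $(\kappa,B)$-separable circuit are $(\kappa,B)$-separable, since their order is the restricted one.

\begin{proposition}[Merging]\label{merge}
Let $s$ be $(\kappa,B)$-separable, and let $c(\past g)\le\lambda$ for all its events $g$, where $\lambda$ is an integer. For every integer $\Delta\ge1$,
\begin{equation}
c(s)\le\kappa\left(\lambda+\Delta+\nu^2(d+D+B)\Bigl(\frac\lambda\Delta+2\Bigr)\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $m_1,\dots,m_r$ be the maximal events of $s$, so that $r\le\nu$. Fix an optimal word for each cone $\past m_j$. Let $f_j(g)\in\{0,\dots,\lambda-1\}$ be the start time of $g$ in that word, and put $f_j(g)=\infty$ if $g\not\le m_j$. If $g<g'$, then $f_j(g)\le f_j(g')$, and the inequality is strict when $f_j(g')$ is finite.

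Choose $\theta_1,\dots,\theta_r$ independently and uniformly from $\{0,\dots,\Delta-1\}$, and put
\[
F(g)=\min_j\bigl(f_j(g)+\theta_j\bigr).
\]
The least $j$ that attains the minimum is the {\it owner} of $g$. The function $F$ is strictly increasing and takes values in $[0,\lambda+\Delta)$. A {\it handover} is a pair $g<g'$ of consecutive events on a wire that have different owners.

\smallskip\noindent{\it There are few handovers.}
Fix a wire and an index $j$, and condition on all $\theta_i$ with $i\ne j$. Put
\[
\mu(g)=\min_{i\ne j}\bigl(f_i(g)+\theta_i-\mathbf 1_{i<j}\bigr).
\]
The function $\mu$ is nondecreasing. When $f_j(g)$ is finite, $j$ owns $g$ exactly if $f_j(g)+\theta_j\le\mu(g)$.

Let $g<g'$ be consecutive on the wire, with $f_j(g')$ finite. If $j$ owns $g$ but not $g'$, then
\[
\mu(g)-f_j(g')<\theta_j\le\mu(g)-f_j(g).
\]
This has probability at most $(f_j(g')-f_j(g))/\Delta$. Along the wire these bounds telescope to at most $\lambda/\Delta$. In addition, at most one pair on the wire has $f_j(g)<\infty=f_j(g')$. Summing over wires and indices, the expected number of handovers is at most $\nu^2(\lambda/\Delta+1)$. Fix shifts for which their number is at most this.

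\smallskip\noindent{\it Between handovers the schedules are independent.}
Cut the interval $[0,\lambda+\Delta)$ at the point $F(g')$ for every handover $g<g'$. This gives at most $\nu^2(\lambda/\Delta+2)$ intervals $[a,b)$. For each of them, let $A$ be the set of events with $a\le F<b$. Since $F$ is increasing, $s$ is the product of these sets, taken in order.

Two comparable events of $A$ are joined by a chain in which each step goes from an event to the next one on some wire. The whole chain lies in $A$. No step is a handover, since a handover would put a cut strictly between $a$ and $b$. So comparable events of $A$ have the same owner.

Let $A_j$ be the set of events of $A$ owned by $j$. The sets $A_j$ are mutually incomparable. On $A_j$ we have $a-\theta_j\le f_j<b-\theta_j$, so $c(A_j)\le b-a+d$ by Proposition~\ref{basic}. Separability gives $c(A)\le\kappa(b-a+d)+B$. We add these bounds over all intervals, with $D$ cycles for each change of placement, and use $\kappa d+B+D\le\kappa(d+D+B)$.
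\end{proof}

The shifts occur only in the analysis. The compiler is deterministic.

\begin{theorem}\label{main}
Let $0<\eps\le1$ and
\begin{equation}
k\ge20\,\nu^2(d+D+B)/\eps^2 .
\end{equation}
For every $(\kappa,B)$-separable circuit $t$ and every $\gamma\in\Gamma$, the hardware word $w=\beta(\NF(t,\gamma))$ has value $(t,\gamma)$ and satisfies
\begin{equation}
\|w\|\le\kappa(1+\eps)\,\OPT(t,\gamma).
\end{equation}
More precisely, $w$ is optimal if $t$ is simple, and $\|w\|\le\kappa(1+\eps)\,c(t)$ otherwise.
\end{theorem}

\begin{proof}
If $t$ is simple, the normal form has at most one letter, and $w$ is optimal by the choice of $\beta$. Otherwise $t$ has blocks $s_1,\dots,s_p$ with $p\ge2$.

Put $E=d+D+B$. Apply Proposition~\ref{merge} to a block, with $\lambda=k+d\le2k$ and $\Delta=\lceil\eps k/2\rceil$. Since $\lambda/\Delta\le4/\eps$ and $d+1+4D\le4E$,
\[
c(s_i)+4D\le\kappa\Bigl(k+\frac{\eps k}2+\nu^2E\Bigl(\frac4\eps+6\Bigr)\Bigr)
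\le\kappa\Bigl(k+\frac{\eps k}2+\frac{10\nu^2E}\eps\Bigr)\le\kappa(1+\eps)k .
\]
By Propositions~\ref{basic}(a) and~\ref{pace}, and because $p\ge2$,
\begin{align*}
\|w\|&\le\sum_{i\le p}\bigl(c(s_i)+2D\bigr)\le\sum_{i<p}\bigl(c(s_i)+4D\bigr)+c(s_p)\\
&\le\kappa(1+\eps)(p-1)k+\bigl(c(t)-(p-1)k\bigr).
\end{align*}
The last bracket is nonnegative and $\kappa(1+\eps)\ge1$. Hence $\|w\|\le\kappa(1+\eps)c(t)$.
\end{proof}

The system $\R_k$ does not depend on $\kappa$. Each circuit gets the best ratio that its own separability allows.

\section{Parallelism, cross-talk, and the choice of placement}\label{sec:par}

{\bf Parallelism.} The {\it skew} of a circuit is the largest number of events that are incomparable with a single event. Let $\Lambda$ be the largest cost of a product of pairwise independent logical gates.

\begin{proposition}\label{general}
On any chip, a circuit of skew at most $\omega$ is $(1,2\omega(d+D))$-separable. Every circuit is both $(\nu,\nu D)$-separable and $(\Lambda+D,0)$-separable.
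\end{proposition}

\begin{proof}
Let $A_1,\dots,A_r$ be nonempty and mutually incomparable, with $r\ge2$. Pick $g\in A_1$ and $g'\in A_2$. Every event of the union is incomparable with $g$ or with $g'$. So the union has at most $2\omega$ events, and we run them one at a time.

For the second claim, $r\le\nu$, and we run the sets one after another. For the third, every chain of the union lies in one $A_j$. So the union has at most $\max_jc(A_j)$ layers, and we run one layer at a time.
\end{proof}

\begin{example}
Consider QAOA for a connected graph on at most $n$ vertices. A round applies a phase gate to every edge and then a mixer to every vertex, and distinct phase gates are independent. The pairs formed by a mixer and an incident phase gate serve as wires, so $\nu\le n^2$.

The mixer at $v$ in round $i$ precedes the mixers at $v$ and at its neighbors in round $i+1$. Hence every gate of round $i$ precedes every gate of round $i+n$, and the skew is at most $2n^3$. So on {\it any} chip, one system $\R_k$ with $k=O(n^7(d+D)/\eps^2)$ has ratio $1+\eps$ for all connected graphs and all numbers of rounds. This covers unequal durations and cross-talk, as in the QAOA examples of \cite{DAT,Venturelli,Booth}.
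\end{example}

The next three propositions concern the swap model of Example~\ref{ex:swap}, where mutually incomparable sets of events act on disjoint sets of qubits. A {\it uniform line} is a path on which the available gates and their durations are the same at every site and on every edge, and on which gates conflict only if they share a site.

\begin{proposition}\label{line}
On a uniform line, every circuit is $(1,0)$-separable.
\end{proposition}

\begin{proof}
Let $Q_j$ be the set of qubits used by $A_j$, and take an optimal word for $A_j$. Follow the left-to-right order of the qubits of $Q_j$. A swap that involves a qubit outside $Q_j$ does not change this order, and we drop it. Every other letter acts on qubits that are consecutive in the order. It can therefore be moved, with the same orientation and duration, to a segment of $|Q_j|$ sites that holds only $Q_j$.

Without cross-talk, a letter starts when the earlier letters that touched its logical qubits have finished. So no letter starts later than before. Finally, place the segments side by side.
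\end{proof}

On a uniform line with $n$ sites, odd-even transposition sort gives $D\le nd$ \cite{Knuth}. So $k=\lceil40n^3d/\eps^2\rceil$ yields the ratio $1+\eps$ for {\it all} circuits. By Proposition~\ref{head}, the system then has $2^{O(n^4d\log|\Sigma|/\eps^2)}$ letters and rules.

\medskip\noindent{\bf Cross-talk constraints.} On lines and rings, local irregularities cost a factor that does not grow with the number of qubits.

\begin{proposition}
Consider a line or a ring on which only gates within distance $\rho$ conflict, and on which every gate type is available within distance $\rho$ of every site. Every circuit is $(\kappa,0)$-separable, where $\kappa$ depends only on $d$ and $\rho$.
\end{proposition}

\begin{proof}
Let $c_0$ be the cost on the uniform line with as many sites and with unit durations. Map that line onto a spanning path of the chip. Conversely, map the chip onto the line so that neighbors are within distance two, folding it if it is a ring.

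In both directions, a gate is simulated by permuting a window of bounded length, applying the gate and restoring the window. The windows for gates with the same start time split into boundedly many classes without conflicts. Hence $c\le ac_0$ and $c_0\le bc$, where $a$ and $b$ depend only on $d$ and $\rho$. Proposition~\ref{line} gives $\kappa=ab$.
\end{proof}

In two dimensions, spare qubits remove the loss altogether.

\begin{proposition}
Consider the $m\times m$ grid with unit durations and with every gate type available everywhere, in both orientations. Let two gates conflict exactly when they are within graph distance $\rho$. Every circuit that uses only $n$ qubits is $(1+Cn^5/m,0)$-separable, where $C=O(\rho+1)$.
\end{proposition}

\begin{proof}
Let $A_j$ use the set of qubits $Q_j$, and let $\lambda=\max_jc(A_j)$. Write an optimal word for $A_j$ as $\lambda$ layers, and drop the swaps that move no qubit of $Q_j$. For $q\in Q_j$, let $p_q(i)$ be the position of $q$ after $i$ layers.

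Tile $\mathbb Z^2$ by copies of the chip, and let $\varphi$ fold the plane onto the chip by reflections in the sides of the tiles. The map $\varphi$ does not increase distances, and it is an isometry on each tile. Choose independent uniform vectors $v_j\in\{0,\dots,2m-1\}^2$. For $q\in Q_j$, put $x_q(i)=\varphi(p_q(i)+v_j)$. This point is uniformly distributed on the chip.

Call the time $i$ {\it good} if both of the following hold.
\begin{itemize}
\item No $x_q(i)$ is on the boundary of the chip.
\item If $x_q(i)$ and $x_{q'}(i)$ are within distance $\rho+2$, then $q$ and $q'$ lie in the same $Q_j$, and $p_q(i)+v_j$ and $p_{q'}(i)+v_j$ lie in the same tile.
\end{itemize}
A given qubit violates the first condition with probability at most $4/m$. Two qubits from different sets have independent positions, so they violate the second with probability $O((\rho+1)/m)$. If two qubits from the same set violate it, then in some coordinate their shifted positions $z,z'$ are separated by a fold. In that case $z+z'-1$ is within $\rho+2$ of a multiple of $2m$, which again has probability $O((\rho+1)/m)$. So each time is bad with probability $O((\rho+1)n^2/m)$.

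At a good time, $x(i)$ is injective. Each gate of the next layers lies in one tile, so its image is a hardware gate. Any two of these images either come from the same word and the same tile, or are more than $\rho$ apart. Hence they do not conflict. In one cycle they perform the next layer of every $A_j$ and take $x(i)$ to $x(i+1)$, which is then also injective.

For every $i$, choose greedily an injective placement $y(i)$ in which each $q$ is within distance $n$ of $x_q(i)$. Take $y(i)=x(i)$ whenever $x(i)$ is injective. At a bad time, the two qubits of a gate are within distance $2n+1$ in $y(i)$. We perform the at most $n$ gates one by one, moving the qubits together and back, in $O(n^2)$ cycles.

We then pass from $y(i)$ to $y(i+1)$. The distances of the qubits to their targets sum to at most $n(2n+1)$. For one qubit after another, exchange the contents of its site and its target. An exchange at distance $\ell$ takes fewer than $2\ell$ swaps, and it does not increase the sum of the distances. So a bad time costs $O(n^3)$ cycles in all.

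The expected makespan is at most $\lambda(1+O((\rho+1)n^5/m))$, and some choice of the $v_j$ attains this bound.
\end{proof}

\noindent{\bf Initial qubit placement.} Theorem~\ref{main} already covers a free choice of placement. If $t$ is not simple, it compares the normal form with $c(t)$, the optimum over all initial and final placements. For each of the finitely many simple circuits, we store a best placement and a word of makespan $c(t)$.

\section{Finite automata: The limits of rewriting}\label{sec:limits}

We show that the factors $1+\eps$ and $\kappa$ in Theorem~\ref{main} are both needed, whatever alphabet is used and however the rules are generated.

\begin{definition}
A {\it rewriting compiler} for a chip consists of a finite alphabet $Y$, a morphism $\beta:Y^*\to X^*$ and a finite set of rules, such that $\pi\circ\beta$ maps the irreducible words bijectively onto $M$.
\end{definition}

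Every factor of an irreducible word is irreducible. The irreducible words form a regular language, and so does their image under $\beta$.

\begin{proposition}
On the two-qubit chip of Example~\ref{ex:two}, every rewriting compiler has an irreducible word $W$ such that $\beta(W)$ is not optimal.
\end{proposition}

\begin{proof}
All gates conflict, so the makespan is the sum of the durations. The logical gates are pairwise dependent. The swap exchanges the two logical cnot gates and fixes the phase gate.

Suppose that all irreducible words are optimal. Let $K$ bound the lengths of the left sides of the rules, and let $b$ bound the lengths of the words $\beta(y)$. No irreducible letter has an empty image, since the empty word already represents the identity.

The only optimal word with the value of $z^m\bar xz^m$ is that word itself. Indeed, any other word with this value has at least two swaps, and so takes at least $2m+3$ cycles. Thus the irreducible word with this value is $UyV$, where $\beta(y)$ contains $\bar x$, and $\beta(U)$ and $\beta(V)$ are powers of $z$.

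Let $P,Q\subseteq\{0,\dots,m\}$ be the sets of exponents of the images of the prefixes of $U$ and of $V$. Each has at least $m/b$ elements. So some difference is attained by at least $(m/b)^2/(2m+1)$ pairs in $P\times Q$, which is more than $K$ when $m$ is large. The first and last of these pairs delimit a factor of $U$ and a factor of $V$, each with at least $K$ letters, that have the same value. Both are irreducible, so they are the same word $Z$.

We have found an irreducible word $ZGZ$ in which $G$ contains $y$. The word $W=ZGZGZGZ$ is irreducible too, because each of its factors of length at most $K$ lies in a copy of $ZGZ$. But $\beta(W)$ consists of letters $z$ and three letters $\bar x$. Replacing each $\bar x$ by $x$ and adding a swap at both ends preserves the value and saves one cycle. This is a contradiction.
\end{proof}

For the factor $\kappa$, consider a chip with a {\it shared control line}. It has $r$ qubits, $C$ pulse shapes and no routing gates. The gate $(i,a)$ applies pulse $a$ to qubit $i$ in one cycle. Two gates conflict unless they apply the same pulse to different qubits. Logical gates are independent when their qubits differ, so a circuit is an $r$-tuple of words over the pulses. Here $\nu=r$ and $D=0$. By Proposition~\ref{general} and Theorem~\ref{main}, the systems $\R_k$ achieve the ratio $r(1+\eps)$.

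\begin{proposition}
For every $r\ge2$ and $\delta>0$ there is a $C$ with the following property. Every regular language $\mathcal L\subseteq X^*$ with $\pi(\mathcal L)=M$ contains arbitrarily long words $w$ with
\[
\|w\|\ge(r-\delta)\,\OPT(\pi(w)).
\]
In particular, no rewriting compiler for this chip has ratio below $r-\delta$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$ and integers $C\ge(4r)^{1/\eta}$ and $m\ge r^4/\eta^2$. Let $L$ be a large multiple of $m$. For each $r$-tuple $U$ of words of length $L$, choose a word $w(U)\in\mathcal L$ with value $U$, together with its run in a fixed automaton for $\mathcal L$. Call two adjacent letters a {\it repeat} if they have the same pulse. A word of length $rL$ with $j$ repeats has makespan at least $rL-j$, since the first letters of consecutive runs of equal pulses conflict.

\smallskip\noindent{\it Most tuples are run almost serially.}
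Let $U$ be uniformly random. There are at most $r^{rL}$ patterns for interleaving its words. For each pattern, the probability of at least $\eta rL$ repeats is at most $2^{rL}C^{-\eta rL}$. As $2rC^{-\eta}\le1/2$, the word $w(U)$ has fewer than $\eta rL$ repeats for at least half of all $U$.

\smallskip\noindent{\it Segments can be spliced.}
Cut each such $w(U)$ into $m$ segments of length $b=rL/m$. Its {\it profile} records the states at the ends of the segments and, for each segment, the number of repeats and the number of letters on each qubit. There are at most $L^A$ profiles, with $A$ independent of $L$. Fix a profile shared by a fraction at least $L^{-A}/2$ of all tuples.

This profile assigns to segment $j$ an interval $P_{ij}$ of positions in the word of qubit $i$, with $\sum_i|P_{ij}|=b$. Let $\mathcal A_j\subseteq\{1,\dots,C\}^b$ be the set of contents of these positions, over all tuples with the profile. Each $\mathcal A_j$ has density at least $L^{-A}/2$. Choose any one element from each $\mathcal A_j$, and let $U'$ be the resulting tuple. Splicing the corresponding runs gives a word of $\mathcal L$ with value $U'$ and fewer than $\eta rL+m$ repeats. Its makespan is at least
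\begin{equation}\label{slow}
(1-\eta)rL-m .
\end{equation}

\smallskip\noindent{\it Some spliced tuple has a fast schedule.}
Put $J=\lceil\eta L\rceil$. Choose a uniformly random word $\zeta$ of $L+J$ pulses, and independent uniform offsets $o_1,\dots,o_r\in\{0,\dots,J-1\}$. Give qubit $i$ the word $u_i(p)=\zeta(p+o_i)$, for $1\le p\le L$.

Call segment $j$ {\it clean} if the intervals $P_{ij}+o_i$ are pairwise disjoint. Two given intervals meet with probability at most $b/J\le r/(m\eta)$. So a segment fails to be clean with probability at most $r^3/(2m\eta)\le\eta/(2r)$. The expected number of positions in such segments is at most $\eta L/2$.

Given the offsets, the content of a clean segment is uniformly distributed. Let $H$ be its Hamming distance to $\mathcal A_j$. This is a function of $b$ independent variables, and changing one variable changes it by at most one. The bounded differences inequality \cite{McD} states that $\Pr(H\le\mathbb EH-u)\le e^{-2u^2/b}$ for $u\ge0$. Taking $u=\mathbb EH$ gives $L^{-A}/2\le e^{-2(\mathbb EH)^2/b}$. Hence $\mathbb EH=O(\sqrt{L\log L})$.

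Replace the content of each segment by a nearest element of $\mathcal A_j$. The expected number of changed positions is at most $\eta L/2+o(L)$. So for large $L$, some resulting tuple $U'$ differs from a tuple of shifted copies of $\zeta$ in at most $\eta L$ positions. Play $\zeta$ at one pulse per cycle, and insert one extra cycle for each changed position. This runs $U'$ in at most $L+J+\eta L\le(1+3\eta)L$ cycles.

By (\ref{slow}), the ratio is at least $r(1-\eta)/(1+3\eta)-o(1)$. This exceeds $r-\delta$ when $\eta$ is small and $L$ is large.
\end{proof}

\section{Conclusion}

Compiling by normal forms can be carried out on every chip, with a finite system that is built once and needs no completion. The makespan is within $\kappa(1+\eps)$ of the optimum, and neither factor can be removed in general.

Three limitations remain. The optimum is taken among words with the same value in $M$, so identities between gates other than routing and commutation are not exploited. The tables are far too large for present chips, and we report no experiments. For unrestricted circuits on a fully occupied planar lattice, we have only the general bounds on $\kappa$ from Proposition~\ref{general}. Determining $\kappa$ in that case is the natural next question.

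\end{document}
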